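\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of the Approximate Okamura--Seymour Theorem for Demands on Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study multicommodity flows in a planar graph when the two ends of each demand share a face, which may vary from demand to demand. Kumar \cite{kumar25} proved that the cut-condition then suffices to route a constant fraction of every demand. We give a short proof of this theorem and lower the bound on the flow-cut gap from about $10^8$ to $28$. Equivalently, every planar graph has a non-expansive $L_1$-embedding that contracts no pair on a common face by more than a factor of $28$. Apart from linear programming duality, the proof needs only Seymour's theorem on plane multicommodity flows, which it applies five times.
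\end{abstract}

\section{Introduction}
In the multicommodity flow problem we are given a supply graph $G$ with capacities and a demand graph $H$, and we wish to route all the demands at once. This is possible only if no cut separates more demand than it has capacity, a requirement known as the \textbf{cut-condition}. Two classical theorems say that for planar $G$ the cut-condition is sometimes enough. Okamura and Seymour \cite{os81} proved this when one face contains all the terminals, and Seymour \cite{seymour81} proved it when $G+H$ is planar. In general the demands must first be divided by some factor, called the \textbf{flow-cut gap}. The gap is $\mathcal{O}(\log k)$ for $k$ demands in any graph \cite{llr95,ar98}. For planar graphs, Rao \cite{rao99} bounded it by $\mathcal{O}(\sqrt{\log |V|})$, and Gupta et al.~\cite{gnrs04} conjectured that it is constant.

This paper concerns a common generalization of the two classical settings: $G$ is planar, and each demand has both ends on some face. Here the gap can be $4/3$ \cite{os81}. Naves and Weibel \cite{nw10} gave an upper bound logarithmic in the number of terminals per face. Kumar \cite{kumar20} gave a bound of $3$ when the sources and the sinks of each face occupy two disjoint arcs, and later \cite{kumar25} a constant bound, of about $10^8$, for all such instances.

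We know of two proofs of this last theorem. Kumar's proof builds a laminar family of regions around the faces, changes the edge-lengths to create slack, and extends an embedding into one region at a time. It uses both classical theorems, the result of \cite{kumar20}, and the decompositions of Klein, Plotkin and Rao \cite{kpr93}. The theorem also follows from a recent preprint of OpenAI \cite{openai26}, which proves the whole planar conjecture by a considerably more involved randomized construction over all distance scales. Our proof (see Theorems \ref{thm:flow} and \ref{thm:embedding}) neither decomposes the graph nor separates distance scales. Outside the calls to Seymour's theorem, every step takes place on the ordered list of vertices of a single face.

\section{Definitions and Preliminaries}
Let $G=(V,E)$ have capacities $c\ge 0$, and let $H$ have demands $d\ge 0$. For $S\subseteq V$, we write $\delta_G(S)$ and $\delta_H(S)$ for the total capacity and the total demand of the edges with exactly one end in $S$. The cut-condition asks that $\delta_G(S)\ge\delta_H(S)$ for all $S$. All flows in this paper are fractional.

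\begin{theorem}[Seymour \cite{seymour81}]\label{thm:seymour}
If $G+H$ is planar and the cut-condition holds, then all the demands can be routed.
\end{theorem}

Under the cut-condition no positive demand joins two components of $G$. We therefore assume that $G$ is connected, loopless and has at least two vertices, and we fix a drawing of it in the plane.

\subsection{Cut-Metrics and Flow-Cut Gaps}
Given edge-lengths $l:E\to\mathbb{R}_{\ge0}$, let $\rho$ be the shortest path metric of $G$. We allow distinct points of a metric to be at distance zero. Let $\delta_S(x,y)$ be $1$ if $S$ contains exactly one of $x,y$, and $0$ otherwise. A \textbf{cut-metric} is a sum $\sigma=\sum_S w_S\delta_S$ with all $w_S\ge0$. It is the $L_1$ distance of the embedding $x\mapsto(w_S\mathbf{1}_S(x))_S$. It is \textbf{non-expansive} if $\sigma\le l$ on the edges, which by the triangle inequality is the same as $\sigma\le\rho$ on all pairs. We use the following standard form of linear programming duality.

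\begin{theorem}[\cite{llr95,gnrs04}; see {\cite[Section 3]{cfw12}}]\label{thm:duality}
For a set $R$ of pairs of vertices and a number $\alpha\ge1$, the following are equivalent.
\begin{enumerate}
\item For all capacities on $E$ and demands on $R$ satisfying the cut-condition, a $1/\alpha$ fraction of every demand can be routed simultaneously.
\item For all edge-lengths, some non-expansive cut-metric $\sigma$ has $\sigma\ge\rho/\alpha$ on $R$.
\end{enumerate}
\end{theorem}

A cut is \textbf{central} if both its sides are non-empty and induce connected subgraphs. We call a cut-metric \textbf{admissible} if it is non-expansive and uses only central cuts. The admissible cut-metrics form a polytope.

\subsection{Pairs on a Face}
For each face $f$, list its vertices in the order of their first appearance on the boundary walk, and name them $0,1,\dots,n$. These names, and everything defined from them, depend on $f$, which we usually leave out of the notation. We write $[x,y]$ for $\{z: x\le z\le y\}$. Pairs $(a,a')$ and $(b,b')$ of the same face \textbf{cross} if $a<b<a'<b'$. A \textbf{non-crossing family} consists of a set of pairs for each face, no two of which cross.

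\begin{lemma}\label{lem:seymour}
For every non-crossing family $N$ there is an admissible $\sigma$ with $\sigma=\rho$ on $N$.
\end{lemma}
\begin{proof}
The pairs of $N$ can be drawn inside their faces, so $G+N$ is planar. Theorems \ref{thm:seymour} and \ref{thm:duality} give a non-expansive cut-metric equal to $\rho$ on $N$. The edge set of any cut is a disjoint union of edge sets of central cuts. Replace each cut by these parts. The values on edges do not change, so the result is still at most $\rho$. No distance decreases either, since a path that crosses a cut an odd number of times does so for one of its parts.
\end{proof}

For a metric $\mu$ and vertices $x\le y$ of a face, put
\[
\kappa_\mu(x,y)=\mu(0,x)+\mu(0,y)-\mu(x,y).
\]
This is twice the Gromov product \cite{gromov87} at the vertex $0$. Our only other use of planarity is the well-known Monge, or Kalmanson \cite{kalmanson75}, inequality.

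\begin{lemma}\label{lem:monge}
Let $\mu$ be $\rho$ or an admissible cut-metric. On every face, for $a\le b\le a'\le b'$,
\begin{equation}\label{eq:monge}
\mu(a,a')+\mu(b,b')\ \ge\ \max\{\mu(a,b)+\mu(a',b'),\ \mu(a,b')+\mu(b,a')\}.
\end{equation}
Consequently,
\begin{equation}\label{eq:mono}
\kappa_\mu(x,y)\le\kappa_\mu(u,v)\qquad\text{whenever } x\le u\le v\le y.
\end{equation}
\end{lemma}
\begin{proof}
By planarity, every $a$--$a'$ path meets every $b$--$b'$ path. Take two shortest such paths and reconnect them at a common vertex, in either of the two ways. This proves \eqref{eq:monge} for the shortest path metric of any edge-lengths. If $S$ is central, then $\delta_S$ is such a metric: give length $1$ to the edges of the cut and $0$ to the others. Summing over cuts proves \eqref{eq:monge} for admissible $\mu$. Applying \eqref{eq:monge} to $0,x,u,y$ and then to $0,u,v,y$ gives $\kappa_\mu(x,y)\le\kappa_\mu(u,y)\le\kappa_\mu(u,v)$.
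\end{proof}

We write $\kappa$ for $\kappa_\rho$, and call $h(x)=\rho(0,x)$ the \textbf{height} of $x$. Thus $\rho(x,y)=h(x)+h(y)-\kappa(x,y)$.

\section{Our Contribution}\label{sec:contribution}
We prove Kumar's theorem in the following form.

\begin{theorem}\label{thm:flow}
Let $G$ be a plane graph with capacities, and suppose that the two ends of each demand lie on a common face. If the cut-condition holds, then a $1/28$ fraction of every demand can be routed simultaneously.
\end{theorem}

By Theorem \ref{thm:duality}, it is enough to prove the corresponding statement about embeddings.

\begin{theorem}\label{thm:embedding}
Let $G$ be a connected plane graph with non-negative edge-lengths and shortest path metric $\rho$. There is a map $z:V\to L_1$ such that $\|z(x)-z(y)\|_1\le\rho(x,y)$ for all $x,y$, and $\|z(x)-z(y)\|_1\ge\rho(x,y)/28$ whenever $x$ and $y$ lie on a common face. For rational lengths, such a map can be computed in polynomial time.
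\end{theorem}

We first preserve the distances only on average. A \textbf{weighting} $d$ assigns a number $d_f(x,y)\ge0$ to each pair $x<y$ of each face $f$. For a function $\varphi$ on these pairs, which may also depend on the face, let
\[
\ip{d}{\varphi}=\sum_f\sum_{x<y}d_f(x,y)\,\varphi_f(x,y).
\]
Fix the lengths and a weighting $d$, and let
\[
\OPT=\max\{\ip{d}{\sigma}:\sigma\text{ admissible}\}.
\]
Our aim is to show that $\ip{d}{\rho}\le28\cdot\OPT$.

Here is the idea. Lemma \ref{lem:seymour} preserves any non-crossing family of pairs. We would like a preserved pair $(u,v)$ also to help each pair $(x,y)$ that encloses it. By \eqref{eq:mono} it would, if $\sigma$ preserved the heights as well. It need not, but the error $h(x)-\sigma(0,x)$ is a function of just one vertex, and the loss it causes is bounded by a tree metric. In Section \ref{sec:trees} we show that such a loss is affordable, because demands can be uncrossed without changing their total length in a tree. Section \ref{sec:nested} deduces the bound for enclosing pairs. Section \ref{sec:frames} gives two non-crossing families that together account for every pair, and Section \ref{sec:final} finishes the proof.

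Several ingredients have earlier sources. Uncrossing demands on a face before applying Seymour's theorem is the method of \cite{nw10,kumar20}, and \cite{kumar25} uses Seymour's theorem in its embedding form. Heights measured from a root, and perturbed by a Lipschitz function, also appear in \cite{openai26}. The main new step is Lemma \ref{lem:nested}, in which the output of one application of Seymour's theorem decides how to uncross for the next.

\section{Uncrossing Along a Tree}\label{sec:trees}
For a real function $s$ on the vertices of a face, and $x<y$, let
\[
t_s(x,y)=s(x)+s(y)-2\min_{[x,y]}s.
\]
This is the usual metric of the tree with contour function $s$ (see \cite{aldous93}). We need only the formula.

\begin{lemma}\label{lem:tree}
On each face, let $s=h-g$, where $g$ is any function on that face with $|g(x)-g(y)|\le\rho(x,y)$ for all $x,y$. Then $\ip{d}{t_s}\le2\cdot\OPT$.
\end{lemma}
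\begin{proof}
First we show that $t_s\le2\rho$. For $z\in[x,y]$, inequality \eqref{eq:mono} gives
\[
s(x)-s(z)\le h(x)-h(z)+\rho(x,z)=2h(x)-\kappa(x,z)\le2h(x)-\kappa(x,y).
\]
Likewise $s(y)-s(z)\le2h(y)-\kappa(x,y)$. These two bounds add up to $2\rho(x,y)$.

Next we check the four-point condition for $t_s$. Let $a<b<a'<b'$, let $p,q,r$ be the minima of $s$ on $[a,b]$, $[b,a']$, $[a',b']$, and let $\Sigma=s(a)+s(b)+s(a')+s(b')$. Then
\begin{align*}
t_s(a,a')+t_s(b,b')&=\Sigma-2(\min\{p,q\}+\min\{q,r\}),\\
t_s(a,b)+t_s(a',b')&=\Sigma-2(p+r),\\
t_s(a,b')+t_s(b,a')&=\Sigma-2(\min\{p,q,r\}+q).
\end{align*}
The first line equals the second if $q\ge\max\{p,r\}$, and equals the third otherwise. So one of the two ways of uncrossing $(a,a'),(b,b')$ keeps their total $t_s$-length. Fix such a way for every quadruple of every face. Its \emph{move} is the vector that is $-1$ on the two crossing pairs, $+1$ on the two new pairs, and $0$ elsewhere.

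Adding a move preserves the total weight and $\ip{\cdot}{t_s}$. By \eqref{eq:monge}, it does not increase $\ip{\cdot}{\sigma}$ for any admissible $\sigma$. It strictly decreases $\ip{\cdot}{\pi}$, where $\pi(x,y)=(y-x)(n+1-y+x)$: the decrease is $2(a'-b)(n+1-b'+a)$ or $2(b-a)(b'-a')$.

The weightings obtained from $d$ by adding a non-negative combination of moves form a non-empty polytope. Let $d'$ minimize $\ip{\cdot}{\pi}$ over it. The support of $d'$ is non-crossing, as otherwise we could add a small multiple of another move. Let $\sigma$ be given by Lemma \ref{lem:seymour} for this support. Then
\[
\ip{d}{t_s}=\ip{d'}{t_s}\le2\ip{d'}{\rho}=2\ip{d'}{\sigma}\le2\ip{d}{\sigma}\le2\cdot\OPT.\qedhere
\]
\end{proof}

\section{Enclosing Pairs}\label{sec:nested}
A \textbf{frame} is a non-crossing family that contains every consecutive pair $(x,x+1)$ of every face. For a frame $N$ and a pair $x<y$ of a face, define
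\begin{align*}
K_N(x,y)&=\min\{\kappa(u,v):(u,v)\in N,\ x\le u<v\le y\},\\
D_N(x,y)&=2\max\{h(x),h(y)\}-K_N(x,y).
\end{align*}
We have $D_N\ge0$, because $K_N(x,y)\le\kappa(x,x+1)\le\kappa(x,x)=2h(x)$.

\begin{lemma}\label{lem:nested}
Every frame $N$ satisfies $\ip{d}{D_N}\le4\cdot\OPT$.
\end{lemma}
\begin{proof}
Let $\sigma$ be given by Lemma \ref{lem:seymour} for $N$, and on each face put $s(x)=h(x)-\sigma(0,x)$. Given $x<y$, let $(u,v)\in N$ attain $K_N(x,y)$. Since $\sigma(u,v)=\rho(u,v)$, inequality \eqref{eq:mono} for $\sigma$ gives
\[
K_N(x,y)=\kappa_\sigma(u,v)+s(u)+s(v)\ \ge\ \kappa_\sigma(x,y)+2\min_{[x,y]}s.
\]
The right side equals $h(x)+h(y)-\sigma(x,y)-t_s(x,y)$. Also $|h(x)-h(y)|\le\frac12t_{2h}(x,y)$. Hence
\[
D_N\le\sigma+t_s+\tfrac12t_{2h}.
\]
Lemma \ref{lem:tree} applies to $s$, with $g=\sigma(0,\cdot)$, because $\sigma\le\rho$. It applies to $2h$, with $g=-h$. So $\ip{d}{D_N}\le(1+2+1)\cdot\OPT$.
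\end{proof}

\section{Two Frames Suffice}\label{sec:frames}
We now build two frames, one face at a time. The first is
\[
A=\{(u,v): u<v,\ h(z)>\max\{h(u),h(v)\}\text{ for all }u<z<v\},
\]
known as the horizontal visibility graph of $-h$ (see \cite{gms11}). It contains the consecutive pairs. It is non-crossing, since crossing pairs $(a,a'),(b,b')\in A$ would give both $h(b)>h(a')$ and $h(a')>h(b)$.

The second frame comes from repeated bisection. In \cite{nw10,kumar20} a face is bisected by the number of terminals. We balance $\kappa$ instead, much as one divides a curve into arcs of equal diameter \cite{hm12}. Regard $\kappa$ as a function of intervals, with $\kappa[u,v]=\kappa(u,v)$ and with value $+\infty$ on the empty interval. By \eqref{eq:mono}, shrinking an interval never decreases $\kappa$.

\begin{lemma}\label{lem:bisect}
There is a frame $B$ such that every interval $[x,y]$ with $x<y$ can be partitioned into at most four intervals, each having $\kappa\ge K_B(x,y)$.
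\end{lemma}
\begin{proof}
Whenever $v-u\ge2$, there is an $m$ with $u<m<v$ such that
\begin{equation}\label{eq:split}
\kappa[u+1,m-1]\ge\kappa[m,v]\qquad\text{and}\qquad\kappa[m+1,v-1]\ge\kappa[u,m].
\end{equation}
Indeed, the first inequality holds for $m=u+1$. Take the largest $m<v$ for which it holds. If $m=v-1$, the second is trivial. Otherwise the first fails for $m+1$, so
\[
\kappa[u,m]\le\kappa[u+1,m]<\kappa[m+1,v]\le\kappa[m+1,v-1].
\]
Starting from $[0,n]$, recursively split each interval $[u,v]$ with $v-u\ge2$ into $[u,m]$ and $[m,v]$, with $m$ as in \eqref{eq:split}. Call all the intervals that arise \emph{members}. Their pairs of ends form a frame $B$.

Fix $x<y$, and call an interval \emph{good} if it has $\kappa\ge K_B(x,y)$. Members contained in $[x,y]$ are good. So are subintervals of good intervals, and hence it is enough to cover $[x,y]$ by four good intervals. Consider the smallest member containing $[x,y]$. If it is not split, it equals $[x,y]$ and we are done. Otherwise it is split at some $m$ with $x<m<y$.

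Let $[u,m]$ be the smallest member with right end $m$ and with $u\le x$. If $u=x$, then $[x,m]$ is good. Otherwise $[u,m]$ is split at some $m'$, and $x<m'$ by minimality. The member $[m',m]$ is then good, and by \eqref{eq:split} so is $[x,m'-1]\subseteq[u+1,m'-1]$. Thus two good intervals cover $[x,m]$. Symmetrically, by the second inequality of \eqref{eq:split}, two good intervals cover $[m,y]$.
\end{proof}

\begin{lemma}\label{lem:cover}
On every face, $\rho\le3D_A+4D_B$.
\end{lemma}
\begin{proof}
Fix $x<y$, let $M=\max\{h(x),h(y)\}$, and call a vertex \emph{low} if its height is at most $M$. Partition $[x,y]$ as in Lemma \ref{lem:bisect}. In each part that has a low vertex, mark the first and the last one. Both $x$ and $y$ are marked. Walk from $x$ to $y$ through the marked vertices in order. Each step $(u,v)$ has length $\rho(u,v)\le2M-\kappa(u,v)$.

At most four steps stay within a part. These have $\kappa(u,v)\ge K_B(x,y)$, and so have length at most $D_B(x,y)$. At most three steps go from one part to another. These skip no low vertex, so they belong to $A$ and have length at most $D_A(x,y)$. The triangle inequality gives the lemma.
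\end{proof}

\section{Putting Everything Together}\label{sec:final}
\begin{proof}[Proof of Theorem \ref{thm:flow} and of existence in Theorem \ref{thm:embedding}]
For every weighting $d$, Lemmas \ref{lem:cover} and \ref{lem:nested} give
\begin{equation}\label{eq:main}
\ip{d}{\rho}\le3\ip{d}{D_A}+4\ip{d}{D_B}\le28\cdot\OPT.
\end{equation}
View the admissible cut-metrics as vectors indexed by the pairs of the faces. Suppose that this polytope is disjoint from $\{\varphi:\varphi\ge\rho/28\}$. A strictly separating hyperplane then has a non-negative normal $d$, and $\OPT<\ip{d}{\rho}/28$ for this $d$, contrary to \eqref{eq:main}. So some admissible $\sigma$ is at least $\rho/28$ on every pair of every face. This gives the embedding, and Theorem \ref{thm:duality} gives Theorem \ref{thm:flow}.
\end{proof}

The running time follows from a routine use of the ellipsoid method \cite{gls88}.

\begin{proof}[Proof of the running time in Theorem \ref{thm:embedding}]
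Fix a set $R$ of pairs and a rational $\alpha\ge1$. Suppose that we can find a cut violating the cut-condition in polynomial time whenever capacities $c\ge0$ on $E$ and demands $d\ge0$ on $R$ satisfy
\begin{equation}\label{eq:oracle}
\frac1\alpha\sum_{(x,y)\in R}d(x,y)\rho(x,y)\ \ge\ 1+\sum_{e\in E}c(e)l(e).
\end{equation}
The ellipsoid method then produces polynomially many cuts whose cut inequalities, together with \eqref{eq:oracle}, have no solution $c,d\ge0$. By Farkas' lemma, these cuts support a non-expansive cut-metric that is at least $\rho/\alpha$ on $R$. Linear programming finds its weights.

First take $\alpha=1$ and $R$ non-crossing. Under \eqref{eq:oracle} the demands cannot be routed, so a violated cut exists by Theorem \ref{thm:seymour}. We find one as a negative cycle in the planar dual of $G+H$, with weights $c$ and $-d$, which takes polynomial time \cite[Chapter 29]{schrijver03}. Hence the cut-metric of Lemma \ref{lem:seymour} is computable in polynomial time.

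Now take $\alpha=28$, let $R$ consist of all pairs on a common face, and assign each demand to one face containing it. The proof of \eqref{eq:main} uses only five admissible cut-metrics: one for each frame, and one for each of the three functions to which Lemma \ref{lem:tree} is applied. All five are computable in polynomial time, since the frames are explicit and $d'$ solves a linear program of polynomial size. One of them has $\ip{d}{\sigma}\ge\ip{d}{\rho}/28$. By \eqref{eq:oracle} this exceeds $\sum_e c(e)\sigma(e)$, so one of the cuts of $\sigma$ is violated.
\end{proof}

\section{Conclusions}
Five applications of Seymour's theorem bound the flow-cut gap by $28$ for planar instances with demands on faces. The true value lies between $4/3$ and $28$, and we have not tried to optimize the upper bound. Our argument passes through duality and gives only fractional flows. It therefore does not conflict with the result of Naves and Weibel \cite{nw10} that a bounded number of applications is too few if one merely concatenates the resulting integral paths. It also leaves open the question, raised in \cite{kumar25}, of a constant bound for integral flows.

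\end{document}
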